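# Ancestral Colorings of $q$-ary, Sparse, and Growing Merkle Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ancestral coloring of a tree gives different colors to any two nodes on a common root-to-leaf path. Its color classes allow a Merkle proof to be retrieved privately without storing any node twice. Dau et al. characterized the possible class sizes for the perfect binary tree of height $h$ with exactly $h$ colors, and left $q$-ary, sparse, and growing trees open. In this work, we characterize the class sizes for perfect trees of *every arity* and *every number of colors*. The criterion is majorization, together with congruences modulo $q-1$ wherever majorization is tight. No efficient criterion covers all full binary trees unless P = NP: we show that deciding whether a balanced coloring exists is NP-complete. Sparse Merkle trees with random keys nevertheless have one with probability $1-o(1)$. Finally, we color an append-only tree with $n$ leaves, without ever recoloring a node, using $\lceil\log_2n\rceil$ classes of size at most $2n/(\log_2n-1-o(1))$. The constant $1$ is optimal.

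## 1. Introduction

A *Merkle tree* commits to a list of items by placing them at the leaves and hashing upward to a public root. To check that an item is on the list, a client needs one record for each node on the path from the root to that item. Requesting these records reveals the item, unless they are fetched by private information retrieval (PIR).

### 1.1 The Problem of Interest

Dau et al. [1] reduced this task to a coloring problem. Color the non-root nodes so that no node has the color of one of its ancestors, and store each color class as a sub-database. A path meets each class at most once, so one PIR query per class retrieves the whole proof. The number of colors is the number of queries, and the largest class determines the time of the slowest server.

We therefore ask *which class sizes such a coloring can have*. For the perfect binary tree of height $h$ and exactly $h$ colors, the answer is the main theorem of [1] (Theorem 2 there): the possible sizes are those majorized by $(2,4,\ldots,2^h)$.

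### 1.2 Applications

Three kinds of trees used in practice lie outside that theorem. All three are posed as open problems in [1].

**Verkle trees** replace the hash by a vector commitment and have large arity.

**Sparse Merkle trees** place each item at a position given by its hashed key. After compression they are full binary trees of irregular shape.

**Certificate Transparency logs** [2] grow by appending leaves, and it is desirable that stored records never move between sub-databases.

### 1.3 Related Works

The notion of ancestral coloring, its link with majorization, the strategy of splitting color counts from the top down, and the left-to-right indexing are all due to [1]. Majorization theorems are also known for edge colorings [3] and for claw-free graphs [4], but, as noted in [1], they do not apply here. We know of no earlier characterization for arity at least three.

A balanced ancestral coloring is an equitable coloring of the comparability graph of the tree. Equitable coloring is NP-complete on cographs [5]. A reduction of Gomes, Lima, and dos Santos [6, Theorem 1] shows hardness for forests of unbounded degree. We borrow from it the use of a long path to exhaust colors. In a binary tree, however, such a path cannot force a large set of nodes to take a single color. Our reduction therefore works with items that may be split into boundedly many parts, as in fractional variants of bin packing [7].

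### 1.4 Contributions

- We give a *necessary and sufficient condition* for perfect $q$-ary trees with any number of colors (Theorem 1). The theorem of [1] is the case of arity two and $h$ colors. With $h$ colors, coloring takes linear time and indexing takes $O(qh^2\log h)$ operations (Theorem 2).
- We prove that the problem for full binary trees is *NP-complete*, already for balanced colorings (Theorem 3). We also give a sufficient condition that random sparse Merkle trees satisfy (Theorem 4).
- We determine the asymptotic cost of never recoloring a growing tree (Theorem 5).

Section 2 fixes notation. Sections 3, 4, and 5 treat perfect, full, and growing trees, and Section 6 concludes. The technical proofs are in the appendices.

## 2. Preliminaries

### 2.1 Forests and Colorings

A coloring of a rooted forest is *ancestral* if no node has the color of one of its proper ancestors. It is *balanced* if the class sizes differ by at most one. The forest is *$c$-colorable* if it has an ancestral coloring with exactly $c_i$ nodes of color $i$ for each $i$. Splitting a class preserves the ancestral property.

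To color a single Merkle tree means to color the forest of its $N$ non-root nodes. For $q\ge2$, let $T_q(h)$ be this forest for the perfect $q$-ary tree of height $h$. Its layers have sizes $q,q^2,\ldots,q^h$. Put
$$\Lambda_s=q+q^2+\cdots+q^s,\qquad \Lambda_0=0.$$
A binary tree is *full* if every node has zero or two children.

### 2.2 Majorization and Integer Separation

Write $[p]=\{1,\ldots,p\}$ and $y(S)=\sum_{i\in S}y_i$. For a nondecreasing $w\in\mathbb Z^p$, we write $y\prec w$ if $y(S)\ge w_1+\cdots+w_{|S|}$ for all $S\subseteq[p]$, with equality for $S=[p]$.

A set function $f$ is *supermodular* if
$$f(S\cup\{i\})+f(S\cup\{j\})\le f(S)+f(S\cup\{i,j\})$$
for all distinct $i,j\notin S$. It is *submodular* if $-f$ is supermodular. A convex function of $|S|$ is supermodular. All set functions below are integer-valued and vanish on $\emptyset$.

**Lemma 1** (Frank [8]). *If $f$ is supermodular, $g$ is submodular, and $f\le g$, then some integer vector $u$ satisfies $f(S)\le u(S)\le g(S)$ for all $S$.*

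Let $B(f)$ be the set of integer vectors $u$ with $u(S)\ge f(S)$ for all $S$ and $u([p])=f([p])$. We need the following standard consequence.

**Lemma 2.** *If $f_1,f_2$ are supermodular, then every $y\in B(f_1+f_2)$ is the sum of a vector in $B(f_1)$ and a vector in $B(f_2)$.*

*Proof.* Apply Lemma 1 with $f=f_1$ and $g(S)=y(S)-f_2(S)$, and take $u$ and $y-u$. ∎

## 3. Ancestral Colorings of Perfect $q$-ary Trees

### 3.1 A Necessary and Sufficient Condition

A *color sequence* for $T_q(h)$ is a sequence $c_1\le\cdots\le c_k$ of positive integers with sum $N=\Lambda_h$. At least $h$ colors are needed, so we assume $k\ge h$.

**Definition 1** (Feasible sequence). A color sequence is *feasible* if the following hold for every $t\in[h]$.

- (C1) Its $t$ largest entries sum to at most $\Lambda_h-\Lambda_{h-t}$, the number of nodes in the bottom $t$ layers.
- (C2) If equality holds in (C1), then each of these $t$ entries is congruent to $1$ modulo $q-1$.

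For $q=2$, condition (C2) is vacuous. For $k=h$, feasibility means that $c\prec(q,\ldots,q^h)$ and that every $c_i$ is congruent to $1$.

**Example 1.** For $T_3(2)$, the sequences $(5,7)$ and $(4,4,4)$ are feasible, but $(6,6)$ is not. For $T_3(3)$, the sequence $(1,2,18,18)$ violates (C2) at $t=2$, whereas $(1,3,17,18)$ is feasible.

**Theorem 1.** *For all $q\ge2$ and $k\ge h\ge1$, the forest $T_q(h)$ is $c$-colorable if and only if the color sequence $c$ is feasible.*

*Proof.* Sufficiency is proved in Section 3.2. For necessity, weight each node by the number of leaves in its subtree, which is a power of $q$. A color class has weight at most $q^h$, so $t$ classes have weight at most $tq^h$. The bottom $t$ layers consist of the lightest nodes and have weight exactly $tq^h$. This gives (C1).

If equality holds in (C1), the $t$ classes have total weight at least $tq^h$, so each has weight exactly $q^h$. Reducing this modulo $q-1$ gives (C2). ∎

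**Corollary 1.** *With $h$ colors, the least possible size of the largest class in $T_q(h)$ is*
$$1+(q-1)\left\lceil\frac{N-h}{(q-1)h}\right\rceil,$$
*and a balanced coloring exists if and only if $q=2$ or $(q-1)h$ divides $N-h$. With $k$ colors, where $h<k\le N$, a balanced coloring always exists.*

*Proof.* A balanced integer vector is majorized by every integer vector of the same length and sum. For $k=h$, write $c_i=1+(q-1)x_i$ and take $x$ balanced. If $q\ge3$, then $c$ is balanced only when $x$ is constant.

For $k>h$, the balanced sequence satisfies (C1). Equality is impossible for $t=h$. For $t<h$, it would give one entry at least $q^{h-t+1}$ and another smaller than $q^{h-t}$. Hence (C2) is vacuous. ∎

### 3.2 A Proof of Sufficiency

We first treat $h$ colors. A change of variables removes the congruences. Put
$$w_j=\frac{q^{j-1}-1}{q-1}\qquad(j\in[h]).$$
An *$i$-piece* is an integer vector $u\prec w$ with $u_i=0$. It will describe one tree whose root has color $i$. The proofs of Lemmas 3, 4, and 5 are in Appendix A.

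**Lemma 3** (Splitting). *Let $h,m\ge2$, and let $y\prec mw$ be a nondecreasing integer vector.*

*(a) If $m\ge3$, then $y$ is the sum of a $1$-piece and an integer vector $v\prec(m-1)w$.*

*(b) If $m=2$, then $y$ is the sum of two $1$-pieces when $y_1=0$, and of a $1$-piece and a $2$-piece otherwise.*

**Proposition 1.** *Let $F$ consist of $m\ge2$ perfect $q$-ary trees, each with $h$ layers including its root. If $c\in\mathbb Z^h$ satisfies $c\prec m(1,q,\ldots,q^{h-1})$ and $c_i\equiv m\pmod{q-1}$ for all $i$, then $F$ is $c$-colorable.*

*Proof.* We use induction on $h$, the case $h=1$ being trivial. Write $c_j=m+(q-1)y_j$, so that $y$ is an integer vector with $y\prec mw$. Repeated use of Lemma 3 writes $y$ as a sum of $m$ pieces, one for each tree.

Suppose a tree receives the $i$-piece $u$. Give its root color $i$. The numbers $1+(q-1)u_j$ with $j\ne i$ are majorized by $(q,\ldots,q^{h-1})$ and are congruent to $q$. By induction, they can be realized on the $q$ trees below the root. The tree then has $1+(q-1)u_j$ nodes of color $j$ for every $j$. Summing over the trees gives $c$. ∎

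Additional colors require two more lemmas. The first lets us merge colors. The second lets a single tree absorb all residues modulo $q-1$.

**Lemma 4** (Merging). *Let $k>h$, let $c$ satisfy (C1), and let $c'$ be obtained by replacing $c_1,c_2$ with $c_1+c_2$. Then $c'$ satisfies (C1). If $q\ge3$ and (C1) is strict for $c$ at every $t<h$, the same is true for $c'$.*

**Lemma 5** (Rounding). *Let $q\ge3$ and $h\ge2$. Let $c_0\le c_1\le\cdots\le c_h$ be a color sequence for which (C1) is always strict, and put $z=(c_0+c_1-1,c_2,\ldots,c_h)$. Then there is $y\in\mathbb Z^h$ such that*

1. *$y\prec(1,q,\ldots,q^{h-1})$;*
2. *$(q-1)y_1\ge c_0-1$;*
3. *the vector $d=z-(q-1)y$ has sum $\Lambda_{h-1}$, and $d(S)>\Lambda_{|S|-1}$ for every nonempty proper subset $S$ of $[h]$.*

*Proof of sufficiency in Theorem 1.* We use induction on $h$, and for fixed $h$ on $k$. The case $h=1$ is trivial, and $k=h$ is Proposition 1 with $m=q$. Let $k>h\ge2$. If $q=2$, merge two colors by Lemma 4, color by induction, and split the merged class. Now let $q\ge3$. Note that (C1) is strict at $t=h$.

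**Case 1: equality holds in (C1) for some $t<h$.** The bottom $t$ layers form $q^{h-t+1}$ perfect trees. By (C1), (C2), and Proposition 1, they can be colored with the $t$ largest entries of $c$. The remaining entries are feasible for the top part $T_q(h-t)$, which we color by induction.

**Case 2: (C1) is always strict and $k\ge h+2$.** By Lemma 4, (C1) is always strict for the merged sequence, which is therefore feasible. Color by induction and split the merged class.

**Case 3: (C1) is always strict and $k=h+1$.** Number the colors $0,\ldots,h$ and apply Lemma 5. The forest $T_q(h)$ has $q$ trees. By property 1 and Proposition 1 with $m=q-1\ge2$, we can color $q-1$ of them with counts $(q-1)y$. By property 2, we can then change $c_0-1$ of their nodes from color $1$ to color $0$.

Give the root of the last tree color $0$. By property 3, the entries of $d$ are positive and satisfy (C1) strictly for $T_q(h-1)$. By induction, the rest of this tree can be colored with colors $1,\ldots,h$ and counts $d$. The total counts are $c_0,\ldots,c_h$. ∎

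### 3.3 Solving the Sub-Index Problem

A PIR client must know the position, or *sub-index*, of each wanted node within its class. As in [1], we list each class from left to right.

**Theorem 2.** *For a feasible sequence with $k=h\ge2$, a coloring can be constructed in $O(N)$ arithmetic operations. The colors and sub-indices along a given root-to-leaf path can be computed in $O(qh^2\log h)$ operations, without constructing the coloring.*

*Proof.* We make Lemma 3 explicit by a standard reduction step from majorization theory. For a nondecreasing vector $\alpha$ and $a\in[\alpha_j,\alpha_{j+1}]$, let $\alpha|a$ be obtained by replacing $\alpha_j,\alpha_{j+1}$ with $\alpha_j+\alpha_{j+1}-a$. If $A_s$ are the prefix sums of $\alpha$, those of $\alpha|a$ are $\max(A_s,A_{s+1}-a)$. Hence $(a,y')\prec\alpha$ if and only if $y'\prec\alpha|a$.

In Lemma 3, the prescribed zeros determine the first one or two coordinates of both summands. Eliminate these coordinates by the step above. It remains to split a vector $y'\prec\alpha+\beta$ into $u\prec\alpha$ and $v\prec\beta$, for known nondecreasing $\alpha,\beta$. Find $j$ with
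$$\alpha_j+\beta_j\le y'_1\le\alpha_{j+1}+\beta_{j+1}.$$
Choose integers $u_1\in[\alpha_j,\alpha_{j+1}]$ and $v_1\in[\beta_j,\beta_{j+1}]$ with sum $y'_1$. Since $(\alpha|u_1)+(\beta|v_1)=(\alpha+\beta)|y'_1$, we can repeat until one coordinate remains. With a search tree, the whole split takes $O(h\log h)$ operations.

Coloring therefore takes $O\big(\sum_{j=1}^h q^{h-j+1}j\log(j+1)\big)=O(N)$ operations. For indexing, follow the path downward. At each level, compute the color counts of the $q$ sibling trees, and add those lying left of the path to a running total. A path node of color $i$ has sub-index one more than the current total for $i$. ∎

## 4. Full Binary Trees and Sparse Merkle Trees

The natural next step, asked for in [1], is a necessary and sufficient condition for all full binary trees. The following theorem, proved in Appendix B, is an obstacle to any such condition.

**Theorem 3.** *It is NP-complete to decide whether a given full binary tree of height $h$ has a balanced ancestral coloring with $h$ colors.*

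Thus, unless P = NP, no criterion can be tested in polynomial time. Unless NP = coNP, there is not even a criterion whose failure always has a short, efficiently checkable witness.

The situation is better when the tree branches well near its root, whatever its shape further down. The next theorem is proved in Appendix C.

**Theorem 4.** *Let $T$ be a full binary tree with $N$ non-root nodes and height at most $k$, and put $b=\lfloor N/(300k^3)\rfloor$. Suppose that both subtrees below the root have at least $N/3$ nodes. Suppose also that, for some integer $1\le D\le k/8$ with $2^D\le b$, every subtree rooted at depth $D+1$ has at most $b$ nodes. Then $T$ has a balanced ancestral coloring with $k$ colors.*

The *compressed sparse Merkle tree* of a set of keys is their binary trie with all one-child nodes suppressed.

**Corollary 2.** *Take $n$ independent uniform keys of length at least $3\log_2n$. With probability $1-o(1)$, their compressed sparse Merkle tree has a balanced ancestral coloring whose number of colors equals its height.*

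*Proof.* With probability $1-O(1/n)$, no two keys agree in their first $\lceil3\log_2n\rceil$ bits. Then $N=2n-2$ and the height is $\Theta(\log n)$. Put $D=\lceil4\log_2\log_2n\rceil$. By Chebyshev's inequality and a union bound, with probability $1-o(1)$ every prefix of length $D+1$ belongs to $(1+o(1))n/2^{D+1}$ keys. The two subtrees below the root then have $(1/2+o(1))N$ nodes each, and those at depth $D+1$ have $O(n/\log^4n)$ nodes. Theorem 4 applies for large $n$. ∎

## 5. Growing Merkle Trees

Identify nodes with the dyadic intervals $[j2^a,(j+1)2^a)$, where $j,a\ge0$, ordered by containment. Let $G_n$ consist of those with left endpoint less than $n$ and length less than $2^{\lceil\log_2n\rceil}$. Then $G_n\subseteq G_{n+1}$, $G_{2^h}=T_2(h)$, and $|G_n|=2n+O(\log n)$. Suppressing the one-child nodes of $G_n$ gives the Certificate Transparency tree with $n$ leaves, without its root.

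**Definition 2** (Append-only coloring). An *append-only coloring* is a fixed coloring of all dyadic intervals whose restriction to each $G_n$ is ancestral and uses only the colors $1,\ldots,\lceil\log_2n\rceil$. Let $M(n)$ be the size of its largest class in $G_n$.

When $n$ is a power of two, a coloring computed from scratch has classes of size about $2n/\log_2n$. Never recoloring costs the equivalent of one color.

**Theorem 5.** *(a) There is an append-only coloring with*
$$M(n)\le\frac{2n}{\log_2n-1-o(1)}.$$
*Its sub-indices never change, and colors and sub-indices can be computed in time polynomial in $\log n$.*

*(b) For every append-only coloring and every $\gamma<1$, we have $M(n)>2n/(\log_2n-\gamma)$ for infinitely many $n$.*

The coloring for (a) is built in epochs. Epoch $h$ colors $G_{2^h}\setminus G_{2^{h-1}}$. In epochs $h<14$, intervals of length $2^a$ get color $a+1$. Later epochs use Algorithm 1, where the *load* of a color is the number of nodes given that color so far and ties are broken by a fixed rule. The analysis is in Appendix D.

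> **Algorithm 1** (Epoch $h\ge14$). Put $D=\lceil3\log_2h\rceil$, $r=h-D$, and $b=2^r$. Give $[0,2^{h-1})$ color $h$. Divide $[2^{h-1},2^h)$ into *blocks* of length $b$, and process them from left to right.
>
> 1. Exactly $D$ nodes of $G_{2^h}$ contain the current block. Color those not yet colored, longest first. Each gets a color of greatest load among the colors in $[h]$ not used by its ancestors.
> 2. Call the other $r$ colors *free*. Give a free color of least load to the $b$ leaves of the block. The remaining nodes strictly inside the block form a copy of $T_2(r-1)$. Give it a balanced coloring with the other free colors.

## 6. Conclusions

We have determined the class sizes of ancestral colorings for all perfect trees, shown that the problem for full binary trees is NP-complete, and found the asymptotically optimal load for append-only trees. Two questions remain. The trees in our reduction have height polynomial in $N$, and we do not know whether full binary trees of height $O(\log N)$ admit a polynomial-time test. Also, Corollary 2 is asymptotic and its coloring depends on the whole tree, so fast indexing for sparse Merkle trees is still open.

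## References

[1] S. H. Dau, Q. Cao, R. Gagiano, D. Huynh, X. Yi, P. L. Le, Q.-H. Luu, E. Viterbo, Y.-C. Huang, J. Zhu, M. M. Jalalzai, and C. Feng, "TreePIR: Efficient private retrieval of Merkle proofs via tree colorings with fast indexing and zero storage overhead," arXiv:2205.05211.

[2] B. Laurie, A. Langley, and E. Kasper, "Certificate Transparency," RFC 6962, 2013.

[3] J. Folkman and D. R. Fulkerson, "Edge colorings in bipartite graphs," in *Combinatorial Mathematics and Its Applications*, 1969.

[4] D. de Werra, "Some uses of hypergraphs in timetabling," *Asia-Pacific J. Oper. Res.*, vol. 2, 1985.

[5] H. L. Bodlaender and K. Jansen, "Restrictions of graph partition problems. Part I," *Theoret. Comput. Sci.*, vol. 148, 1995.

[6] G. C. M. Gomes, C. V. G. C. Lima, and V. F. dos Santos, "Parameterized complexity of equitable coloring," *Discrete Math. Theor. Comput. Sci.*, vol. 21, 2019; arXiv:1810.13036.

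[7] D. Castro-Silva and E. Gourdin, "A study on load-balanced variants of the bin packing problem," arXiv:1810.12086.

[8] A. Frank, "An algorithm for submodular functions on graphs," *Ann. Discrete Math.*, vol. 16, 1982.

[9] M. R. Garey and D. S. Johnson, *Computers and Intractability*, Freeman, 1979.

[10] A. W. Marshall, I. Olkin, and B. C. Arnold, *Inequalities: Theory of Majorization and Its Applications*, 2nd ed., Springer, 2011.

[11] R. M. Starr, "Quasi-equilibria in markets with non-convex preferences," *Econometrica*, vol. 37, 1969.

## Appendix A. Proofs for Section 3

Throughout this appendix, $s=|S|$.

*Proof of Lemma 3.* Put $W_s=w_1+\cdots+w_s$. Since $w_1=0$, $w_2=1$, and $w_{j+1}\ge2w_j$, we have
$$2W_s\le(s-1)w_{s+1}\quad(1\le s<h),\qquad 2W_s\le2+(s-2)w_{s+1}\quad(2\le s<h).\tag{1}$$
The function $f_i(S)=W_{|S\cup\{i\}|}$ is supermodular. Every $u\in B(f_i)$ is an $i$-piece: clearly $u\prec w$, and the constraints for $\{i\}$ and its complement force $u_i=0$. By Lemma 2, it suffices to verify the inequalities below for nonempty $S$.

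(a) We need $y(S)\ge f_1(S)+(m-1)W_s$. This is the hypothesis if $1\in S$. If $1\notin S$, suppose that $y(S)<mW_s+w_{s+1}$. Since $y(S\cup\{1\})\ge mW_{s+1}$, we get $y_1>(m-1)w_{s+1}$. As $y$ is nondecreasing, (1) gives the contradiction
$$y(S)>s(m-1)w_{s+1}\ge(m-1)(w_{s+1}+2W_s)\ge w_{s+1}+mW_s.$$

(b) If $y_1=0$, then $y(S)=y(S\cup\{1\})\ge2f_1(S)$, as required. Otherwise $y_1\ge1$, and we need $y(S)\ge f_1(S)+f_2(S)$. This is the hypothesis if $S$ contains both $1$ and $2$.

Suppose $S$ contains exactly one of them, and let $j$ be the other. We need $y(S)\ge2W_s+w_{s+1}$. For $s=1$ this says $y(S)\ge1$, which holds. For $s\ge2$, failure together with $y(S\cup\{j\})\ge2W_{s+1}$ gives $y_j\ge w_{s+1}+1$. Then (1) gives the contradiction
$$y(S)\ge1+(s-1)(w_{s+1}+1)\ge2W_s+w_{s+1}.$$

Suppose $S$ contains neither. We need $y(S)\ge2W_{s+1}$. Failure together with $y(S\cup\{1,2\})\ge2W_{s+2}$ gives $y_2>w_{s+2}\ge2w_{s+1}$. Then $y(S)>2sw_{s+1}\ge2W_{s+1}$, again a contradiction. ∎

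*Proof of Lemma 4.* Only sets of $t<h$ entries of $c'$ that include the merged entry need checking. Put $j=h-t$, and let $S$ index the entries outside such a set. Then $s\ge j$, and each entry in $S$ is at least $c_2$. The set $S\cup\{1,2\}$ omits $t-1$ entries of $c$, so it has sum at least $\Lambda_{j+1}$. Hence
$$c(S)\ge\frac{j}{j+2}\Lambda_{j+1}=\frac{jq}{j+2}(\Lambda_j+1).$$
This exceeds $\Lambda_j$ unless $q=2$ and $j=1$, in which case it equals $\Lambda_j$. ∎

*Proof of Lemma 5.* By Lemma 4, $z(S)\ge\Lambda_s$ for every proper subset $S$ of $[h]$. Also $z([h])=\Lambda_h-1$. Put $\sigma_s=(q^s-1)/(q-1)$, so that $\Lambda_s=q\sigma_s$, and $\sigma_s=\Lambda_{s-1}+1$ for $s\ge1$. Let $\psi_s=\sigma_s$ for $s<h$ and $\psi_h=\sigma_h-1$. Define
$$\hat g(S)=z(S)-\psi_s,\qquad g(S)=\left\lfloor\frac{\hat g(S)}{q-1}\right\rfloor.$$
Then $g(S)\ge\sigma_s$, with equality for $S=\emptyset$ and $S=[h]$.

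*The function $g$ is submodular.* The second differences of $\psi$ are at least $q-2$. So for distinct $i,j\notin S$,
$$\hat g(S\cup\{i\})+\hat g(S\cup\{j\})\ge\hat g(S)+\hat g(S\cup\{i,j\})+q-2.$$
Rounding the two terms on the left down to multiples of $q-1$ loses at most $2(q-2)$. The submodular inequality for $g$ can therefore fail by at most $(q-2)/(q-1)<1$. Since $g$ is integer-valued, it holds.

*A supermodular lower bound.* Put $\ell=\lceil(c_0-1)/(q-1)\rceil$. With $r=|S\setminus\{1\}|$, define
$$f(S)=\begin{cases}\sigma_r,&1\notin S,\\ \sigma_r+\max(q^r,\ell),&1\in S.\end{cases}$$
Both expressions are convex in $r$, and their difference is nondecreasing in $r$. Hence $f$ is supermodular.

*We have $f\le g$.* Indeed, $f(S)=\sigma_s$ unless $1\in S$ and $\ell>q^r$. In that case $c_0>(q-1)q^r$, and
$$(q-1)f(S)\le q^r+c_0+q-4,\qquad \hat g(S)\ge(r+2)c_0-1-\sigma_{r+1}.$$
It suffices that $(r+1)c_0\ge q^r+\sigma_{r+1}+q-3$. For $r=0$, this says $c_0\ge q-1$, which holds. For $r\ge1$, the left side exceeds $4q^r$ and the right side is less than $4q^r$.

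Lemma 1 now gives an integer vector $y$ with $f\le y\le g$. Property 1 follows from $f(S)\ge\sigma_s$ and $g([h])=\sigma_h$. Property 2 follows from $f(\{1\})\ge\ell$. Property 3 follows from $d(S)\ge\psi_s$, with equality for $S=[h]$. ∎

## Appendix B. Proof of Theorem 3

The problem is clearly in NP. We reduce from the following problem, which is NP-complete even when numbers are written in unary [9]. Given $n\ge2$ items of positive integer sizes $a_1,\ldots,a_n\le A$ with sum $mA$, can they be partitioned into $m$ groups of size $A$ each?

**Parameters.** For an integer $L\ge50$, put
$$k=nL+m,\qquad\beta=\frac{2^{L+1}-2}{L}.$$
Let $r$ be least with $\Phi:=2^{r+1}-2\ge6nk^2$, and put $\theta=2\Phi+6nk$. Fix the least $L\ge50$ for which $\beta>2A\theta$. Since $m\le n$, we have $\theta=O(n^3L^2)$, so $2^L$ is polynomial in $n$ and $A$. Also $r\le3+3\log_2k$ and $k\ge100$, so $k\ge3r$.

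**The tree.** The *gadget* $H_j$ is $T_2(L)$ with two extra children attached to each of $\lceil\beta a_j/(2A)\rceil$ of its leaves. It has $L+1$ layers, and
$$0\le|H_j|-\beta(L+a_j/A)<2.\tag{2}$$
Assign $\lfloor n/2\rfloor$ items to the left side and the rest to the right side. Build the tree as follows.

1. Two paths of $n$ nodes each, the left and right *trunks*, descend from the root.
2. The first node of each trunk gets one more child. Below that child we hang a copy of $T_2(r)$, called a *filler*.
3. For each item $j$, a path branches off the trunk on its side and ends at depth $k-L-1$. Below its end we hang $H_j$. These paths start from distinct trunk nodes other than the first.
4. Every node with exactly one child gets a new leaf.

This is a full binary tree of height $k$ and polynomial size. At most $4nk$ non-root nodes lie outside the gadgets and fillers.

**A partition gives a balanced coloring.** Give each item $L$ private colors and each group one shared color. In $H_j$, give $T_2(L)$ a balanced coloring with the private colors of $j$, and give the extra leaves the shared color of its group.

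Color each trunk, together with the parent of its filler, with distinct private colors of items on the opposite side. There are enough of these, since $L\lfloor n/2\rfloor\ge n+1$. Complete the path to $H_j$ so that it carries exactly the $k-L-1$ colors not used in $H_j$. Each leaf added in step 4 copies the color of its sibling.

Every color has now been used between $\beta-1$ and $\beta+2n+4nk$ times. Fix a balanced target sequence, and let $e_i$ be the number of nodes that color $i$ still needs. The $e_i$ sum to $2\Phi$ and differ by at most $6nk\le\Phi/k$. Hence $0\le e_i\le3\Phi/k$.

Each filler has two colored ancestors, and these four colors are distinct. As $6\Phi/k\le\Phi$, we can split $e$ into two nonnegative integer vectors of sum $\Phi$, each vanishing on the two colors above its filler. All entries are at most $\Phi/r$, while the bottom $t$ layers of a filler have at least $t\Phi/r$ nodes. After zeros are discarded, both vectors are feasible, and Theorem 1 colors the fillers.

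**A balanced coloring gives a partition.** Form the bipartite graph that joins item $j$ to each color occurring in $H_j$. The path above $H_j$ excludes $k-L-1$ colors, so there are at most $n(L+1)$ edges. There are $n+k=n(L+1)+m$ vertices, so the graph has at least $m$ components.

At most $\eta=2\Phi+4nk$ colored nodes lie outside the gadgets. By (2), $0\le N-k\beta\le\eta+2n$. Hence any $t$ classes of the balanced coloring have total size within $\eta+2n+k\le\theta$ of $t\beta$.

Consider a component with item set $J$ and $t$ colors. The gadget nodes having these colors are exactly the nodes of the $H_j$ with $j\in J$. By (2),
$$\left|\beta\big(L|J|+a(J)/A\big)-t\beta\right|\le\theta+\eta+2n\le2\theta<\beta/A.$$
By integrality, $a(J)=A(t-L|J|)$. The set $J$ is nonempty, since otherwise $t=0$ as well. So every component has a total item size that is a positive multiple of $A$. There are at least $m$ components and the sizes sum to $mA$. Hence there are exactly $m$, each of size $A$. ∎

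## Appendix C. Proof of Theorem 4

We use two classical facts. By Rado's theorem [10], $u\prec\lambda$ implies that $u$ lies in the convex hull of the permutations of $\lambda$. By the Shapley–Folkman lemma [11], a point in a sum of convex hulls of subsets of $\mathbb R^r$ has a representation in which all but at most $r$ summands lie in the subsets themselves.

**Lemma 6.** *Let $r\ge2$ and $b\ge1$ be integers. Let $F$ be a forest of $M$ nodes whose trees are full binary, each with at most $b$ nodes and at most $r$ layers. Then $F$ is $c$-colorable for every $c\in\mathbb Z^r$ with sum $M$ and*
$$c_i\ge\frac{M}{2(r-1)}+8r^2b\qquad(i\in[r]).$$

*Proof.* The *rank* of a node is the number of nodes on a longest downward path starting at it. Any bijection from ranks to colors gives an ancestral coloring of a tree. In any collection of our trees, the number $\lambda_j$ of nodes of rank $j$ is nonincreasing in $j$, at least half of the nodes are leaves, and $\lambda_2\le\lambda_1/2$.

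First set aside disjoint collections of trees $A_1,\ldots,A_{r-1}$, each having between $8rb$ and $8rb+b$ nodes. They have at most $8r^2b\le M$ nodes in total. In $A_i$, color ranks $3,\ldots,r$ with the colors other than $i$ and $r$, and reserve $i$ and $r$ for ranks $1$ and $2$.

A node of rank $2$ and its two children can contribute either one or two nodes of color $i$. Every other leaf can contribute either zero or one. So the number of nodes of color $i$ in $A_i$ can be any integer in $[\lambda_2,\lambda_1]$, an interval of length at least $2rb$. Choose it provisionally so that it can still be changed by up to $rb$ in either direction. Such a change affects only colors $i$ and $r$.

Let $c'$ be $c$ minus these provisional counts, so that $c'_i\ge M/(2(r-1))$. Let $\lambda=(\lambda_r,\ldots,\lambda_1)$ be the rank vector of the remaining trees. For $s<r$, its first $s$ entries sum to at most $sM/(2(r-1))$. Hence $c'\prec\lambda$.

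By Lemma 2, $c'$ is a sum of vectors, one per remaining tree, each majorized by that tree's rank vector. By the two facts above, we can rewrite $c'$ as such a sum in which all but at most $r$ summands are permutations of the rank vectors. Replace the exceptional summands by arbitrary permutations, and color the trees accordingly. Each color count is now wrong by at most $rb$. Correct color $i$ inside $A_i$ for each $i<r$. Color $r$ is then correct because the totals agree. ∎

*Proof of Theorem 4.* Fix a balanced sequence with $k$ entries. Choose disjoint sets $X,Y$ of $D$ colors each, and let $Z$ contain the other colors. Color depths $1,\ldots,D$ layer by layer, using $X$ in the left subtree and $Y$ in the right subtree. Fewer than $2^D\le b$ nodes are colored on each side, so the remaining demands satisfy
$$N/k-1-b\le c'_i\le N/k+1.$$

Let $F_1,F_2$ be the uncolored forests on the left and right. Their sizes satisfy $M_j\ge N/3-b$, and their trees have at most $r=k-D$ layers. Put
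$$\theta_j=\left\lceil\frac{M_j}{2(r-1)}+8r^2b\right\rceil.$$
Since $r-1\ge3k/4$ and $N\ge300k^3b$, for every $i$ we have
$$\theta_1+\theta_2\le\frac{2N}{3k}+16k^2b+2\le c'_i.$$
Since $|Z|\le r-1$ and $D\le k/8$, for $j=1,2$ we also have
$$|Z|\theta_j+\max\{c'(X),c'(Y)\}\le\frac{M_j}{2}+8k^3b+\frac N8+2k\le M_j.$$

Assign all demand for $Y$ to $F_1$ and all demand for $X$ to $F_2$. Assign $\theta_j$ units of each color in $Z$ to $F_j$. By the two inequalities, the remaining demand for $Z$ can be distributed so that $F_j$ receives $M_j$ units in total. Lemma 6 now colors $F_1$ with $Y\cup Z$ and $F_2$ with $X\cup Z$. ∎

## Appendix D. Proof of Theorem 5

**(a)** Algorithm 1 produces an append-only coloring by construction. Consider step 2 for the block $[t,t+b)$, and let $x$ be the least load of a free color just before this step. We claim that
$$x\le\frac{2t}{h}\left(1+\frac1r\right).\tag{3}$$

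Let $I$ be one of the $D$ nodes containing the block, and let $s_I$ be its left endpoint. All $r$ currently free colors were eligible when $I$ was colored. Since then they have been used only on intervals contained in $[s_I,t)$, of which there are at most $2(t-s_I)$. The greedy rule therefore chose for $I$ a color whose load was already at least $x-2(t-s_I)/r$.

Apart from these $D$ nodes, all nodes colored so far lie in $[0,t)$, so there are at most $2t$ of them. Summing over the $h$ colors gives
$$2t\ge hx-\frac2r\sum_I(t-s_I).$$
Write $t=2^{h-1}+\sum_{j\le h-2}t_j2^j$ in binary. Then
$$\sum_I(t-s_I)\le\sum_{a<h}(t\bmod2^a)=\sum_{j\le h-2}t_j2^j(h-1-j)\le(t-2^{h-1})+2^{h-2}\sum_{i\ge0}i2^{-i}=t.$$
This proves (3).

Fix $\varepsilon>0$ and put $\mu(t)=2t/(\log_2t-1-\varepsilon)$. We have
$$\frac1h\left(1+\frac1r\right)=\frac1{h-1}\left(1+\frac{D-1}{hr}\right),\qquad b\le\frac{2t}{h^3},\qquad\log_2t<h.$$
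For large $h$, it follows from (3) that the color given to the leaves ends the block with load $x+b\le\mu(t)$. Every other color gains at most $b/(r-1)+1=(1+o(1))b/h$, whereas
$$\mu(t+b)-\mu(t)=(2+o(1))\,b/h.$$
A newly introduced color starts with load one. By induction, there is a constant $K$ such that all loads are at most $\mu(t)+K$ at every sufficiently large block boundary $t$. Since $b=O(n/\log^3n)$, we obtain $M(n)\le2n/(\log_2n-1-2\varepsilon)$ for large $n$. The coloring does not depend on $\varepsilon$, so the stated bound follows.

Each class grows from left to right, so sub-indices never change. There are $O(h^4)$ blocks in the first $h$ epochs. A client can simulate the algorithm on the load vector alone, and then use Theorem 2 inside the relevant block. This takes time polynomial in $h$.

**(b)** Suppose that $M(n)\le2n/(\log_2n-\gamma)$ for all large $n$, and take $n=2^h$. The intervals $I_a=[n-2^a,n)$ with $0\le a<h$ form a chain, so they carry all $h$ colors. Any other node of $G_n$ with the color of $I_a$ lies inside $[0,n-2^a)$. All such nodes belong to $G_{n-2^a}$, with the possible exception of $[0,2^{h-1})$. Hence
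$$2n-2\le2h+\sum_{a<h}M(n-2^a).$$
Now $\log_2(n-2^a)\ge h-2^{a-h+1}$ and $\sum_{a<h}(n-2^a)=(h-1)n+1$. Therefore
$$2n-2\le2h+\frac{2n}{h-\gamma}\left(h-1+O(1/h)\right).$$
For $\gamma<1$, this is false when $h$ is large. ∎
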